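\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\dif}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\numberwithin{equation}{section}

\title[Lebesgue points of the gradient of the Riesz potential]
{Lebesgue points of the gradient of the Riesz potential: a short proof by inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let \(m\) be a finite nonnegative Borel measure in \(\R^{d}\) and let \(0 < s < d\).
Cuf\'i, Ponce and Verdera showed that the Lebesgue points of the convolution of \(m\) with \(x/\abs{x}^{s+1}\) are the points where this convolution has a principal value and \(m\) has zero \(s\)-dimensional density.
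We give a short, self-contained proof that treats all \(s\) and \(d\) at once.
It rests on an exact formula for a smoothed density of \(m\), which comes from a single inversion in a sphere.
\end{abstract}

\maketitle

\section{Introduction}

Let \(d \ge 1\), let \(0 < s < d\) and let \(m\) be a finite nonnegative Borel measure in \(\R^{d}\).
This note concerns the pointwise behavior of the vector field
\[
V_{s}(x) \vcentcolon= \int_{\R^{d}} K(x - y) \dif m(y),
\quad \text{where } K(x) \vcentcolon= \frac{x}{\abs{x}^{s+1}}.
\]
The integral converges absolutely almost everywhere, and \(V_{s}\) is locally integrable; see \eqref{eqLocal} below.
It is a multiple of the gradient of the potential of \(m\) with kernel \(\abs{x}^{1-s}\), or with kernel \(\log\abs{x}\) when \(s = 1\).

There are two natural ways of assigning a value to \(V_{s}\) at a prescribed point \(a\).
The first one uses averages over the open balls \(B_{r}(a)\).
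If some \(\alpha \in \R^{d}\) satisfies
\[
\lim_{r \to 0} \fint_{B_{r}(a)} \abs{V_{s} - \alpha} = 0,
\]
then \(a\) is called a \emph{Lebesgue point} of \(V_{s}\), and \(\widehat{V_{s}}(a) \vcentcolon= \alpha\) is the \emph{precise representative} at \(a\).
The second one uses truncations.
The \emph{principal value} at \(a\) is the limit
\[
\mathrm{p.v.}\,V_{s}(a) \vcentcolon= \lim_{r \to 0} \int_{\R^{d} \setminus B_{r}(a)} K(a - y) \dif m(y),
\]
provided that it exists in \(\R^{d}\).
The two notions are linked by the main result of Cuf\'i, Ponce and Verdera in \cite{CPV}:

\begin{theorem}
\label{theoremMain}
For every \(a \in \R^{d}\), the field \(V_{s}\) has a Lebesgue point at \(a\) if and only if \(\mathrm{p.v.}\,V_{s}(a)\) exists and
\begin{equation}
\label{eqDensity}
\lim_{r \to 0} \frac{m(B_{r}(a))}{r^{s}} = 0.
\end{equation}
At every such point, \(\widehat{V_{s}}(a) = \mathrm{p.v.}\,V_{s}(a)\).
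\end{theorem}

The difficulty lies in showing that \eqref{eqDensity} holds at a Lebesgue point.
The proof in \cite{CPV}, which is the only earlier one we know of, integrates \(V_{s}\) against a vector field of mean zero and distinguishes three cases.
For \(s < d - 1\) and for \(s = d - 1\), the flux of the kernel through spheres is computed with the Divergence Theorem.
For \(s > d - 1\) this flux changes sign.
The test field is then built by inverting the convolution with \(K\), through the Fourier transform or a composition formula for Riesz kernels, and its decay has to be estimated.
A construction of this kind had been used in the plane by Eiderman, Nazarov and Volberg; see Sections~4 and~5 in \cite{ENV}.

We keep the idea of testing \(V_{s}\) against a field of mean zero, but replace all three arguments by the identity
\begin{equation}
\label{eqIdentityIntro}
\int_{\R^{d}} \frac{V_{s}(a + rx) \cdot x}{(1 + \abs{x}^{2})^{(2d - s + 1)/2}} \dif x
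= c \int_{\R^{d}} \frac{r \dif m(y)}{(r^{2} + \abs{y - a}^{2})^{(s+1)/2}},
\end{equation}
valid for every \(0 < s < d\) and \(r > 0\), with \(c = c(d, s) > 0\).
Its proof is one change of variables.
At a Lebesgue point, the left-hand side tends to zero with \(r\).
The right-hand side dominates both the ratio in \eqref{eqDensity} and the mean distance from \(V_{s}\) to a truncated integral, so the whole theorem is governed by this one quantity.

The ingredients of \eqref{eqIdentityIntro} are classical.
Computing Riesz potentials by inversion in a sphere goes back to M.~Riesz~\cite{Riesz}.
For \(s > 1\), the weight \((1 + \abs{x}^{2})^{-(2d - s + 1)/2}\) is Lieb's optimizer in the Hardy--Littlewood--Sobolev inequality~\cite{Lieb}, and \eqref{eqIdentityIntro} could also be derived from its Euler--Lagrange equation by differentiation.
The invariance of this weight under inversions is central to the work of Li and Zhu~\cite{LiZhu} and of Frank and Lieb~\cite{FrankLieb}.
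For \(s > d - 1\), the weight is a multiple of the Poisson kernel of Caffarelli and Silvestre~\cite{CS}.
Our contribution is the observation that \eqref{eqIdentityIntro} yields Theorem~\ref{theoremMain}.
No result from the cited works is used in the proof.

The reverse implication is proved in Section~\ref{sectionReverse}, by a condensed form of the argument in \cite{CPV}.
Identity \eqref{eqIdentityIntro} and the direct implication are proved in Section~\ref{sectionDirect}.

\section{Proof of the reverse implication of Theorem~\ref{theoremMain}}
\label{sectionReverse}

After a translation, we take \(a = 0\) in the rest of the paper.
We write \(B_{r} \vcentcolon= B_{r}(0)\) and \(\br{x} \vcentcolon= (1 + \abs{x}^{2})^{1/2}\), and \(C\) denotes constants that depend only on \(d\) and \(s\).
For \(r > 0\), the truncated integral and the smoothed density are
\[
T(r) \vcentcolon= \int_{\R^{d} \setminus B_{r}} K(-y) \dif m(y)
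\quad \text{and} \quad
P(r) \vcentcolon= \frac{1}{r^{s}} \int_{\R^{d}} \frac{\dif m(y)}{\br{y/r}^{s+1}}.
\]
The function \(x \mapsto \abs{x - y}^{-s}\) is at most \(r^{-s}\) outside \(B_{r}(y)\) and has integral \(C r^{d-s}\) over \(B_{r}(y)\).
Hence, for all \(y \in \R^{d}\) and \(r > 0\),
\begin{equation}
\label{eqLocal}
\fint_{B_{r}} \abs{K(x - y)} \dif x \le \frac{C}{r^{s}},
\quad \text{and so} \quad
\fint_{B_{r}} \abs{V_{s}} \le C \, \frac{m(\R^{d})}{r^{s}}.
\end{equation}

Our first lemma is the usual splitting of the kernel into near and far parts, as in Lemmas~2.1 and~2.2 of \cite{CPV}.

\begin{lemma}
\label{lemmaTruncation}
For every \(r > 0\),
\[
\fint_{B_{r}} \abs{V_{s} - T(2r)} \le C P(r).
\]
\end{lemma}

\begin{proof}
If \(\abs{y} < 2r\), then \(\br{y/r} \le \sqrt{5}\) and \eqref{eqLocal} gives
\[
\fint_{B_{r}} \abs{K(x - y)} \dif x \le \frac{C}{r^{s} \br{y/r}^{s+1}}.
\]
If \(\abs{y} \ge 2r\), then \(\abs{DK} \le C/\abs{y}^{s+1}\) in \(B_{r}(-y)\), and therefore
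\[
\fint_{B_{r}} \abs{K(x - y) - K(-y)} \dif x
\le \frac{C r}{\abs{y}^{s+1}}
\le \frac{C}{r^{s} \br{y/r}^{s+1}}.
\]
Integrate these bounds with respect to \(m\), over \(B_{2r}\) and \(\R^{d} \setminus B_{2r}\) respectively, and add the results.
\end{proof}

The second lemma is the standard fact behind the convergence of approximate identities at Lebesgue points.
It serves in both implications, in place of Lemmas~2.3 and~3.4 of \cite{CPV}.

\begin{lemma}
\label{lemmaLimit}
Let \(0 < k < p\) and let \(\mu\) be a nonnegative Borel measure in \(\R^{d}\).
If \(h(t) \vcentcolon= \mu(B_{t})/t^{k}\) is bounded on \((0, \infty)\) and tends to zero as \(t \to 0\), then
\[
\lim_{r \to 0} \frac{1}{r^{k}} \int_{\R^{d}} \frac{\dif\mu(x)}{\br{x/r}^{p}} = 0.
\]
\end{lemma}

\begin{proof}
Since \(\br{x/r}^{-p} = p \int_{\abs{x}/r}^{\infty} t \br{t}^{-p-2} \dif t\), Tonelli's theorem gives
\[
\frac{1}{r^{k}} \int_{\R^{d}} \frac{\dif\mu(x)}{\br{x/r}^{p}}
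= p \int_{0}^{\infty} h(rt) \, \frac{t^{k+1}}{\br{t}^{p+2}} \dif t.
\]
The last fraction is integrable because \(k < p\), so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremMain}] ``\(\Longleftarrow\)''.
Suppose that \eqref{eqDensity} holds and that \(T(r) \to \alpha\) as \(r \to 0\).
Since \(m\) is finite, \eqref{eqDensity} implies that \(m(B_{t})/t^{s}\) is bounded on \((0, \infty)\).
Lemma~\ref{lemmaLimit} with \(\mu = m\), \(k = s\) and \(p = s + 1\) then shows that \(P(r) \to 0\).
By Lemma~\ref{lemmaTruncation},
\[
\fint_{B_{r}} \abs{V_{s} - \alpha} \le C P(r) + \abs{T(2r) - \alpha} \to 0.
\]
Thus \(0\) is a Lebesgue point and \(\widehat{V_{s}}(0) = \alpha\).
\end{proof}

\section{Proof of the direct implication of Theorem~\ref{theoremMain}}
\label{sectionDirect}

Let
\[
q \vcentcolon= 2d - s + 1
\quad \text{and} \quad
\Psi(x) \vcentcolon= \frac{x}{\br{x}^{q}}.
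\]
The field \(\Psi\) is odd and satisfies \(\abs{\Psi(x)} \le \br{x}^{-(2d - s)} \le 1\).
As \(2d - s > d\), it is integrable and \(\int_{\R^{d}} \Psi = 0\).
In this notation, \eqref{eqIdentityIntro} becomes the following

\begin{proposition}
\label{propositionIdentity}
For every \(r > 0\),
\[
\int_{\R^{d}} V_{s}(rx) \cdot \Psi(x) \dif x = c \, P(r),
\quad \text{where } c \vcentcolon= \int_{\R^{d}} \frac{\dif z}{\br{z}^{q}} \in (0, \infty).
\]
\end{proposition}

\begin{proof}
We first show that, for every \(y \in \R^{d}\),
\begin{equation}
\label{eqKernel}
\int_{\R^{d}} K(x - y) \cdot \Psi(x) \dif x = \frac{c}{\br{y}^{s+1}}.
\end{equation}
The integral converges absolutely, with a bound that does not depend on \(y\):
\begin{equation}
\label{eqAbsolute}
\int_{\R^{d}} \frac{\abs{\Psi(x)}}{\abs{x - y}^{s}} \dif x
\le \int_{B_{1}} \frac{\dif x}{\abs{x}^{s}} + \int_{\R^{d}} \abs{\Psi} < \infty.
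\end{equation}
We change variables by the inversion in the sphere of center \(y\) and radius \(\br{y}\),
\[
x = y + \lambda^{2} (z - y),
\quad \text{where } \lambda = \lambda(z) \vcentcolon= \frac{\br{y}}{\abs{z - y}}.
\]
The map \(z \mapsto x\) is a smooth involution of \(\R^{d} \setminus \{y\}\).
Its differential is \(\lambda^{2}\) times a reflection, so \(\mathrm{d}x = \lambda^{2d} \dif z\).
From \(\lambda \abs{z - y} = \br{y}\) we obtain
\begin{align*}
\abs{x - y} & = \lambda \br{y},\\
(x - y) \cdot x & = \lambda^{2} (z - y) \cdot y + \lambda^{2} \br{y}^{2} = \lambda^{2} (1 + y \cdot z),\\
\br{x}^{2} & = \br{y}^{2} + 2 (x - y) \cdot y + \abs{x - y}^{2}\\
& = \lambda^{2} \bigl( \abs{z - y}^{2} + 2 (z - y) \cdot y + \br{y}^{2} \bigr) = \lambda^{2} \br{z}^{2}.
\end{align*}
After substitution, \(\lambda\) appears with the exponent \(2 - (s + 1) - q + 2d = 0\).
Hence,
\[
\int_{\R^{d}} \frac{(x - y) \cdot x}{\abs{x - y}^{s+1} \br{x}^{q}} \dif x
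= \frac{1}{\br{y}^{s+1}} \int_{\R^{d}} \frac{1 + y \cdot z}{\br{z}^{q}} \dif z
= \frac{c}{\br{y}^{s+1}},
\]
where the last step uses \(\int_{\R^{d}} \Psi = 0\).
This proves \eqref{eqKernel}.

Now \(K(rx - y) = r^{-s} K(x - y/r)\), and \eqref{eqAbsolute} allows us to use Fubini's theorem because \(m\) is finite.
Applying \eqref{eqKernel} at the point \(y/r\), we get
\[
\int_{\R^{d}} V_{s}(rx) \cdot \Psi(x) \dif x
= \frac{1}{r^{s}} \int_{\R^{d}} \frac{c}{\br{y/r}^{s+1}} \dif m(y)
= c \, P(r).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremMain}] ``\(\Longrightarrow\)''.
Suppose that \(0\) is a Lebesgue point of \(V_{s}\).
Set \(\alpha \vcentcolon= \widehat{V_{s}}(0)\) and \(\mathrm{d}\mu \vcentcolon= \abs{V_{s} - \alpha} \dif x\).
By Proposition~\ref{propositionIdentity} and the properties of \(\Psi\),
\[
0 \le c \, P(r)
= \int_{\R^{d}} \bigl( V_{s}(rx) - \alpha \bigr) \cdot \Psi(x) \dif x
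\le \frac{1}{r^{d}} \int_{\R^{d}} \frac{\dif\mu(x)}{\br{x/r}^{2d - s}}.
\]
The ratio \(\mu(B_{t})/t^{d}\) tends to zero as \(t \to 0\) by assumption, and it is bounded for \(t\) away from zero by \eqref{eqLocal}.
Lemma~\ref{lemmaLimit} with \(k = d\) and \(p = 2d - s\) therefore gives \(P(r) \to 0\).
Since \(\br{y/r} \le \sqrt{2}\) for \(y \in B_{r}\),
\[
\frac{m(B_{r})}{r^{s}} \le 2^{(s+1)/2} P(r) \to 0,
\]
which is \eqref{eqDensity}.
Finally, by Lemma~\ref{lemmaTruncation},
\[
\abs{T(2r) - \alpha} \le C P(r) + \fint_{B_{r}} \abs{V_{s} - \alpha} \to 0.
\]
Hence \(\mathrm{p.v.}\,V_{s}(0)\) exists and equals \(\widehat{V_{s}}(0)\).
\end{proof}

\end{document}
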